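\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Cinf}{\widehat{C}_{\mathrm{inf}}}
\newcommand{\Xinf}{X_{\mathrm{inf}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}_\pi}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uMap}{\underline{\mathbf{Map}}}
\newcommand{\Spec}{\mathbf{Spec}\,}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A Poincar\'e lemma for infinitesimal foliations]{A Poincar\'e lemma for infinitesimal derived foliations}
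\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of To\"en and Vezzosi that identifies the cohomology of the tautological infinitesimal derived foliation on a smooth scheme with infinitesimal cohomology. We show, by counting monomials, that the comparison morphism has acyclic fibers. The proof works over any simplicial base ring and with coefficients in any crystal.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note gives a simpler proof of the comparison theorem underlying To\"en and Vezzosi's theory of \emph{infinitesimal derived foliations} (\cite[Thm.~3.2]{tv}, see also \cite[Ch.~7]{book}). Let $X$ be a smooth affine scheme over a ring $k$, and put $G_0=\Omega_0\Ga$ and $\cH=\Gm\ltimes G_0$. The tautological foliation on $X$ is the stack $\cL X=\uMap(G_0,X)$ with its $\cH$-action. The theorem says that the natural morphism
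$$q_X : [\cL X/\cH] \longrightarrow \Xinf$$
to the infinitesimal stack induces an equivalence on the cohomology of $\OO$. We prove that \emph{each fiber of $q_X$ has the cohomology of a point} (see Theorem \ref{tmain}). This contains their statement, for the same comparison map, and it requires neither that $X$ be affine nor that $k$ be discrete.

The proof in \cite{tv} compares two \v{C}ech nerves built from $X$. The terms of one of them are computed as Tate realizations of graded mixed algebras. The comparison map is then studied on associated graded objects, where a functoriality argument reduces it to a scalar. To determine this scalar one passes to $\ZZ$ and then to $\QQ$, applies the red shift, and invokes the description in \cite{cptvv} of the derived de Rham cohomology of a closed embedding.

None of these tools is needed for the fibers. They are locally all equal to $[\cL\hA^d/\cH]$, where $\hA^d$ is the formal disc, so there is a single computation to make. This stack has the same cohomology as the quotient of $\hA^1\times\hA^d$, with coordinates $(t,x)$, by the translations $x\mapsto x+ty$ and the rescalings $(t,y)\mapsto(\lambda t,\lambda^{-1}y)$. A function of $(t,y)$ that is invariant under rescaling is just a power series in $ty$. So the cohomology is that of the quotient of $\hA^d$ by its own translations, which is a point. Apart from general properties of prestacks and descent, we use only \'etale coordinates and the invariance of \'etale morphisms under nil-thickenings.

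Several ingredients come from earlier work. The morphism $q_X$ and the idea of comparing nerves are from \cite{tv}. Working fiberwise over $\Xinf$ is the method of formal localization, used in characteristic zero in \cite{cptvv}. The stack $D(Z)$ of \S 2 is the deformation to the normal bundle, defined as a Weil restriction by Khan--Rydh and Hekking--Khan--Rydh (\cite{kr,hkr}, see also \cite{mou}). The use of such a deformation to encode a Hodge filtration goes back to Simpson \cite{sim}. Lemma \ref{lnil} is an easy part of the known dictionary between mixed complexes and complete filtrations (see \cite{mrt}), and we prove it by Mathew's thick subcategory argument \cite[\S 3]{mat}. There is also an algebraic approach to the subject, based on nonconnective filtered derived rings. In that setting Antieau proves a Poincar\'e lemma for uncompleted infinitesimal cohomology \cite{ant1}, and extends Bhatt's results on completions \cite{bha} to arbitrary bases \cite{ant2}. Fu relates these rings to infinitesimal derived foliations \cite{fu}. We do not use that theory.

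The first section fixes conventions and defines acyclic morphisms. In the second we recall the tautological foliation and describe its quotient by $\cH$. The theorem is proved in \S 3. In \S 4 we note what the same proof gives for crystals and for formal groupoids. The model structure and the integrability statement of \cite[\S 1, \S 4]{tv} are neither used nor reproved here. For a general integrability theorem we refer to \cite{bmn}.

\section{Acyclic morphisms}

\subsection{Prestacks and their cohomology}

Throughout, $k$ is a simplicial commutative ring, modules are unbounded dg-modules, and all limits, colimits and tensor products are derived. A \emph{prestack} is an $\infty$-functor from simplicial commutative $k$-algebras (in a fixed universe) to spaces. Colimits of prestacks, and in particular quotients by group actions, are computed objectwise and commute with base change. The realization of the \v{C}ech nerve of a morphism $F\to Y$ is its \emph{image}, whose value on $R$ is the union of the components of $Y(R)$ that are hit by $F(R)$. We call the morphism \emph{surjective} if its image is $Y$.

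For a quasi-coherent complex $E$ on $Y$ and a prestack $F$ over $Y$, we write
$$C^*(F,E):=\lim_{\Spec R\to F}E_R,$$
where $E_R$ is the pull-back of $E$ to $\Spec R$. As a functor of $F$, this sends colimits to limits. By flat descent it is unchanged when $F$ is replaced by its associated stack. We may therefore compute with prestacks throughout. For the quotient of an affine derived scheme by $\Gm$, cohomology is given by taking the part of weight zero.

We put $R_{red}:=\pi_0(R)_{red}$ and $Z_{\mathrm{inf}}(R):=Z(R_{red})$. The \emph{formal disc} $\hA^d\subset\A^d$ consists of the points whose coordinates are nilpotent in $\pi_0(R)$. We will use its usual presentation
\begin{equation}\label{edisc}
\hA^d\simeq\colim_m\ \Spec k[z_1,\dots,z_d]/(z_1^m,\dots,z_d^m).
\end{equation}
To check this one can take $d=1$. The fiber of the $m$-th term over a point $a$ of $R$ is the space of paths from $a^m$ to $0$, and the transition maps are multiplication by $a$. The colimit of these fibers is contractible if $a$ is nilpotent, and empty otherwise.

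\subsection{Acyclicity}

\begin{df}
A morphism of prestacks $f:F\to Y$ is \emph{acyclic} if, for every $S=\Spec R\to Y$ and every $R$-module $M$, the pull-back map $M\to C^*(F\times_YS,M)$ is an equivalence.
\end{df}

By definition, any base change of an acyclic morphism is acyclic.

\begin{lem}\label{lformal}
Let $f:F\to Y$ be a morphism of prestacks.
\begin{enumerate}
\item If $f$ is acyclic, then $f^*:C^*(Y,E)\to C^*(F,E)$ is an equivalence for every $E\in\QCoh(Y)$.
\item If every affine $S\to Y$ has a covering by affine opens over which $f$ becomes acyclic, then $f$ is acyclic.
\end{enumerate}
\end{lem}

\textit{Proof.} For (1), write $Y$ as the colimit of the affines $S\to Y$. Then $F$ is the colimit of the $F\times_YS$, so $f^*$ is a limit of equivalences. For (2), let $M\in\QCoh(S)$. The functors $S'\mapsto C^*(S',M)$ and $S'\mapsto C^*(F\times_YS',M)$ are Zariski sheaves on affines over $S$. The map between them is an equivalence on a covering sieve, and hence on $S$. \hfill $\Box$

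\section{The tautological foliation}

\subsection{Graded loop stacks}

We recall the constructions of \cite[\S 2, \S 3]{tv}. The group $\Gm$ acts on $\Ga=\A^1$ by scaling, and hence on the loop group $G_0=\Omega_0\Ga=\Spec(k\otimes_{k[t]}k)$. The group $\cH=\Gm\ltimes G_0$ acts on $G_0=\cH/\Gm$ by scalings and translations. It therefore acts on
$$\cL Z:=\uMap(G_0,Z)$$
for every prestack $Z$. (This is $\cL^{gr}_\pi(Z/k)$ in the notation of \cite{tv}.) The inclusion of constant maps $Z\to\cL Z$ is equivariant for the trivial action on $Z$. A morphism $X\to Y$ thus gives a projection
$$q_{X/Y}:[\cL(X/Y)/\cH]\longrightarrow Y,\qquad\text{where }\ \cL(X/Y):=\cL X\times_{\cL Y}Y.$$
Since $\cL$ preserves fiber products, \emph{the formation of $q_{X/Y}$ commutes with arbitrary base change on $Y$}.

Now take $Y=\Xinf$. As $\Spec R\times G_0$ and $\Spec R$ have the same reduction, $\Xinf\to\cL\Xinf$ is an equivalence. Hence $\cL(X/\Xinf)\simeq\cL X$, and we obtain the comparison morphism of \cite{tv},
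$$q_X:=q_{X/\Xinf}:[\cL X/\cH]\longrightarrow\Xinf.$$

\begin{df}[\cite{tv}]
Let $X$ be a smooth derived $k$-scheme. The \emph{tautological infinitesimal derived foliation} $*_{X/k}$ is $\cL X$ with its $\cH$-action. Its \emph{cohomology} is
$$\Cinf^*(*_{X/k},\OO_X):=C^*([\cL X/\cH],\OO).$$
\end{df}

\subsection{The quotient as a Weil restriction}

Let $\Theta:=[\hA^1/\Gm]$, and let $i:B\Gm\to\Theta$ be the origin. The graded ideal $(t)\subset k[t]$ defines a line bundle $L$ on $\Theta$. The pull-back of $i$ along a point $\theta\in\Theta(R)$ is an affine derived scheme $\Spec R/\theta$, and there is a fiber sequence of $R$-modules, natural in $\theta$,
\begin{equation}\label{efib}
L_\theta\stackrel{\tau}{\longrightarrow}R\longrightarrow R/\theta.
\end{equation}
Every $\theta$ is represented by some $t\in\hA^1(R)$, and $\tau$ is then multiplication by $t$ on $R$.

The space $BG_0(R)=B\Omega_0R$ is the component of $0$ in $\hA^1(R)$. Dividing by $\Gm$, we see that
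$$j:B\cH=[BG_0/\Gm]\longrightarrow\Theta$$
is the inclusion of the image of $i$.

\begin{lem}\label{lnil}
The morphism $j$ is acyclic.
\end{lem}

\textit{Proof.} The base change of $j$ along $\theta\in\Theta(R)$ is the image of $\Spec R/\theta\to\Spec R$. So we must show that
$$M\longrightarrow\lim_{[n]\in\Delta}\ M\otimes_R(R/\theta)^{\otimes_R(n+1)}$$
is an equivalence for every $R$-module $M$. The modules with this property are closed under extensions and retracts. Represent $\theta$ by $t$, and let $M/t^m$ be the cone of $t^m$ acting on $M$. The module $M/t=M\otimes_RR/\theta$ has the property, because the multiplication of $R/\theta$ splits its augmented cosimplicial diagram. Therefore so does $M/t^m$, which is an iterated extension of copies of $M/t$. For large $m$ we have $t^m=0$ in $\pi_0(R)$, and $M$ is then a retract of $M/t^m\simeq M\oplus M[1]$. \hfill $\Box$ \\

For a prestack $Z$ we consider the mapping prestack relative to $\Theta$,
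$$D(Z):=\uMap_\Theta(B\Gm,Z\times\Theta).$$
An $R$-point of $D(Z)$ is a point $\theta\in\Theta(R)$ together with a point of $Z(R/\theta)$.

\begin{prop}\label{pweil}
There is an equivalence $[\cL Z/\cH]\simeq D(Z)\times_\Theta B\cH$. In particular, there is an acyclic morphism $[\cL Z/\cH]\to D(Z)$.
\end{prop}

\textit{Proof.} Passing to the quotient is an equivalence from prestacks with an $\cH$-action to prestacks over $B\cH$, so it preserves internal mapping objects. It sends $G_0=\cH/\Gm$ to $B\Gm$, and $Z$ with the trivial action to $Z\times B\cH$. Thus
$$[\cL Z/\cH]\simeq\uMap_{B\cH}(B\Gm,Z\times B\cH).$$
Since $j$ is the inclusion of the image of $i$, we have $B\Gm\times_\Theta B\cH\simeq B\Gm$. The right hand side is therefore the base change of $D(Z)$ along $j$. The last assertion follows from Lemma \ref{lnil}. \hfill $\Box$

\section{Infinitesimal cohomology}

When $k$ is discrete and $X$ is affine, the second assertion below is \cite[Thm.~3.2]{tv}.

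\begin{thm}\label{tmain}
Let $X$ be a smooth derived scheme over a simplicial commutative ring $k$. Then $q_X:[\cL X/\cH]\to\Xinf$ is acyclic. In particular,
$$\phi_X:=q_X^*:C^*(\Xinf,\OO)\longrightarrow\Cinf^*(*_{X/k},\OO_X)$$
is an equivalence.
\end{thm}

\textit{Proof.} By Lemma \ref{lformal}, it is enough to take a point $s:S=\Spec R\to\Xinf$ and to show that $q_X$ becomes acyclic Zariski locally on $S$. The point $s$ is a morphism $\Spec R_{red}\to X$. After shrinking $S$, we may assume that it lands in an open $U\subset X$ which has an \'etale morphism to $\A^d$.

For any \'etale morphism $U\to Z$ we have $U\simeq Z\times_{Z_{\mathrm{inf}}}U_{\mathrm{inf}}$. Indeed, an \'etale derived scheme over a simplicial ring $A$ has the same sections over $A$, over $\pi_0(A)$ and over $A_{red}$ (see \cite[\S 2.2.2]{hagII} and \cite[18.1.2]{ega}). Applying this to $U\to X$ and to $U\to\A^d$, we get equivalences over $S$
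$$X\times_{\Xinf}S\ \simeq\ U\times_{U_{\mathrm{inf}}}S\ \simeq\ \A^d\times_{\A^d_{\mathrm{inf}}}S\ \simeq\ \hA^d\times S.$$
The last one is obtained by lifting the coordinates of $s$ from $R_{red}$ to $R$ and subtracting them. By \S 2.1, the base change of $q_X$ to $S$ is thus $q_{\hA^d\times S/S}$, which is itself a base change of $[\cL\hA^d/\cH]\to\Spec k$. We are reduced to the following statement, in which $X$ no longer appears.

\begin{lem}[Poincar\'e lemma]\label{lpoin}
The morphism $[\cL\hA^d/\cH]\to\Spec k$ is acyclic.
\end{lem}

\textit{Proof of Lemma \ref{lpoin}.} Put $V=\hA^d$. The morphism is compatible with change of the base ring $k$, which is arbitrary. So, by Proposition \ref{pweil}, it is enough to show that $M\to C^*(D(V),M)$ is an equivalence for every $k$-module $M$.

Consider the commutative square
$$\xymatrix{
\Theta\times V \ar[r]^-{pr} \ar[d] & V \ar[d] \\
D(V) \ar[r] & \Spec k,
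}$$
whose left arrow is given over $\theta\in\Theta(R)$ by the reduction map $V(R)\to V(R/\theta)$. The ring $\pi_0(R/\theta)$ is the quotient of $\pi_0(R)$ by a nilpotent ideal, so its nilpotent elements lift to nilpotent elements. Both vertical arrows are therefore surjective, and the bottom arrow is the realization of the induced map between their nerves. It suffices to show that this map is an equivalence on $C^*(-,M)$ in each simplicial degree $n$.

A point of the left nerve in degree $n$ consists of $\theta\in\Theta(R)$, of points $x_0,\dots,x_n\in V(R)$, and of a path from $x_a-x_0$ to $0$ in $(R/\theta)^d$ for each $1\leq a\leq n$. By \eqref{efib}, to give $x_a$ together with this path is to give a point $y_a\in L_\theta^{\oplus d}$. We then have $x_a=x_0+\tau(y_a)$, which automatically lies in $V(R)$. On the right nerve $V^{n+1}$ we use the coordinates $x_0$ and $x_a-x_0$. With $r=nd$, the map of nerves in degree $n$ becomes
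$$id\times\tau:V\times T\longrightarrow V\times\hA^r,$$
where $T$ is the total space of $L^{\oplus r}$ over $\Theta$. Explicitly, $T=[\hA^1\times\A^r/\Gm]$ for the action $\lambda\cdot(t,y)=(\lambda t,\lambda^{-1}y)$, and $\tau(t,y)=ty$. We can drop the factor $V$, because $M$ is arbitrary and, for every prestack $F$,
$$C^*(V\times F,M)\simeq\lim_{\Spec R\to V}C^*(F,R\otimes_kM).$$

By \eqref{edisc}, the map $\tau^*:C^*(\hA^r,M)\to C^*(T,M)$ is obtained from the ring homomorphisms
$$\ZZ[z_1,\dots,z_r]/(z_1^m,\dots,z_r^m)\longrightarrow\big(\ZZ[t,y_1,\dots,y_r]/(t^m)\big)^{\Gm},\qquad z_b\mapsto ty_b,$$
by tensoring with $M$ and taking the limit over $m$. The ring on the right has as a basis the monomials $t^{|\alpha|}y^\alpha=(ty)^\alpha$ with $|\alpha|<m$. It is thus $\ZZ[z_1,\dots,z_r]/I^m$, where $I=(z_1,\dots,z_r)$, and our homomorphism is the projection. Since
$$I^{rm+1}\subset(z_1^m,\dots,z_r^m)\subset I^m,$$
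these projections form an isomorphism of pro-objects. This remains true after tensoring with $M$, so $\tau^*$ is an equivalence. \hfill $\Box$ \\

With Lemma \ref{lpoin} established, Theorem \ref{tmain} is proved. \hfill $\Box$

\begin{rmk}
\emph{For $M=k$ discrete, the complex found in the proof of Lemma \ref{lpoin} is
$$k[[x_0]]\longrightarrow k[[x_0,x_1]]\longrightarrow k[[x_0,x_1,x_2]]\longrightarrow\cdots,$$
where each $x_a$ stands for $d$ variables. It is contracted onto $k$ by the homotopy $f\mapsto f(0,x_0,\dots,x_{n-1})$. This is a substitution and involves no integration, which is why the characteristic plays no role.}
\end{rmk}

\section{Crystals and formal groupoids}

Let $X$ be a smooth derived $k$-scheme. The coefficients allowed in \cite[Def.~3.1]{tv} are the \emph{quasi-coherent complexes along $*_{X/k}$}. These are the complexes $E'$ on $[\cL X/\cH]$ whose pull-back to $[\cL X/\Gm]$ comes from $X$, and one sets $\Cinf^*(*_{X/k},E'):=C^*([\cL X/\cH],E')$.

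\begin{cor}
For every crystal $E\in\QCoh(\Xinf)$, the pull-back $q_X^*E$ is a quasi-coherent complex along $*_{X/k}$, and
$$C^*(\Xinf,E)\simeq\Cinf^*(*_{X/k},q_X^*E).$$
\end{cor}

\textit{Proof.} Evaluation at the origin of $G_0$ is a $\Gm$-equivariant inverse to $\Xinf\to\cL\Xinf$. Hence $[\cL X/\Gm]\to\Xinf$ factors through the projection to $X$, which gives the first assertion. The second follows from Theorem \ref{tmain} and Lemma \ref{lformal}(1). \hfill $\Box$ \\

Finally, let $\Gamma\rightrightarrows X$ be a \emph{smooth formal groupoid}. By this we mean a groupoid in prestacks whose source map is, Zariski locally on $X$, a projection $\hA^d\times X\to X$. Let $Y=[X/\Gamma]$ be its quotient.

\begin{cor}
The morphism $q_{X/Y}:[\cL(X/Y)/\cH]\to Y$ is acyclic. In particular, $C^*(Y,E)\simeq C^*([\cL(X/Y)/\cH],E)$ for every $E\in\QCoh(Y)$.
\end{cor}

\textit{Proof.} Every affine $S\to Y$ lifts to $X$, and $X\times_YS\to S$ is then a base change of the source map of $\Gamma$. Locally on $S$ it is therefore $\hA^d\times S\to S$. We conclude by Lemmas \ref{lpoin} and \ref{lformal}, as in the proof of Theorem \ref{tmain}. \hfill $\Box$

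\end{document}
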